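\documentclass[12pt]{amsart}

\usepackage[onehalfspacing]{setspace}
\usepackage{amssymb}
\usepackage{natbib}

\def\Re{\mathbf{R}}
\def\cala{\mathcal{A}}
\def\cald{\mathcal{D}}
\def\cale{\mathcal{E}}
\def\then{\Longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\df}[1]{\textit{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Steering with generalized measurements]{Exact criteria for two-qubit steering with generalized measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that generalized measurements (POVMs) and projective measurements have the same exact steering criterion on a full-dimensional class of two-qubit states. The class contains all states in which the steering party's marginal is maximally mixed, and all pure states mixed with white noise. For an arbitrary two-qubit state, we prove that local filters can make it steerable by POVMs if and only if they can make it steerable by projective measurements. This answers a question of Song and Bae. The proofs reduce the simulation of a POVM to problems on great circles of the Bloch sphere, where decision problems with two actions suffice to compare information.
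\end{abstract}

\maketitle

\section{Introduction}

\cite{werner} discovered entangled states whose measurement statistics have a classical explanation. \cite{wjd} turned his kind of explanation into the definition of steering: Alice can steer Bob if the states that her measurements prepare for him cannot all be obtained by sorting one fixed ensemble of hidden states. Werner's model covers projective measurements. This paper concerns the question he left behind, whether generalized measurements (POVMs) allow Alice to do more.

For two qubits the answer is conjectured to be no, on the strength of numerical evidence \citep{nng}. Proofs have been hard to find. For Werner's own states, \cite{barrett} handled POVMs up to visibility $5/12$, and the projective threshold $1/2$ was reached only by \cite{zc24} and \cite{renner}. \cite{zhang26} and \cite{zkc} then settled the Bell-diagonal states, in which both marginals are maximally mixed.\footnote{\cite{zkc} also cover certain states with nonzero Bloch vectors. \cite{zhang26} gives a sufficient condition for general states, and leaves open the exact boundary for non-unital channels.} The difficulty is that hidden states must be shared among as many as four outcomes at once, and an ensemble at the threshold has nothing to spare.

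We have two main results. First, we prove the conjecture for all \emph{balanced} states. Roughly, these are the states for which some outcome on Bob's side leaves Alice's qubit maximally mixed. They form a set with nonempty interior. \cite{zc26} found the exact projective criterion on this set, and our contribution is that the same criterion governs all POVMs. As consequences we obtain the exact white-noise threshold of every pure two-qubit state, and an exact test of incompatibility breaking for every qubit channel whose image contains the maximally mixed state.

Second, we determine for \emph{every} two-qubit state whether it can be made steerable by local filters. Almost every state can be filtered to a Bell-diagonal one, which has a score $\kappa$ defined below. \cite{sb} show that when $\kappa\leq 1$, no filter enables steering by measurements with at most three outcomes. For all POVMs they reach $\kappa\leq 0.934$, and the full range for Werner states, and they leave the general case open.\footnote{This is part (c) of their Theorem 2. Parts (a) and (b) concern the direction of one-way steering, which we do not discuss.} We show that the threshold for all POVMs is exactly $\kappa=1$.

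Both results come from one hidden-state model. It rests on the fact that, for pure hidden states on a great circle, it is enough to check the two-outcome coarse-grainings of a measurement. A fact of this kind, for correlation matrices of rank two, appears in \citet[Theorem S23]{zkc}. The new step is a decomposition of the problem on the sphere into problems on great circles that loses nothing. We do not prove the conjecture for every individual state; the remaining case is described in the conclusion.

\section{The model}

\subsection{Notation}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and $\cald$ the set of qubit density matrices. For Hermitian $X$ we write $X_+$, $|X|$ and $\|X\|_1$ for the positive part, absolute value and trace norm. Integrals $dx$ and $d\xi$ are with respect to the uniform probability on the unit sphere $S^2$. For $f\in\Re^3$,
\begin{equation}\label{eq:sphere}
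2\int |f\cdot x|\,dx=|f|,\qquad 2|f|\int \sgn(f\cdot x)\,x\,dx=f.
\end{equation}
For a real $3\times 3$ matrix $T$, let
\[N(T)=2\int |Tx|\,dx.\]
This is a norm, it depends only on singular values, and $N(uw^{\top})=|u||w|$.

\subsection{The model}
A \df{state} is a nonzero positive semidefinite operator $\rho$ on $\mathbf{C}^2\otimes\mathbf{C}^2$. We normalize the trace only when we say so. The marginals are $\rho_A$ and $\rho_B$, and we put
\[a_j=\tr\rho(\sigma_j\otimes I),\quad b_k=\tr\rho(I\otimes\sigma_k),\quad T_{jk}=\tr\rho(\sigma_j\otimes\sigma_k).\]
A \df{POVM} is a finite list of operators $E_i\geq 0$ with sum $I$. It is \df{projective} if the $E_i$ are projections. When Alice observes $E$, Bob is left with $\Phi(E)=\tr_A[(E\otimes I)\rho]$. Thus $\Phi(I)=\rho_B$, and the rest of $\Phi$ is described by the linear map
\[\Lambda(x)=\Phi(x\cdot\sigma)=\tfrac12\left[(a\cdot x)I+(T^{\top}x)\cdot\sigma\right].\]

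An \df{ensemble} is a finite Borel measure $\mu$ on $\cald$. It \df{explains} a list $(\tau_1,\ldots,\tau_n)$ if there are Borel functions $r_i\geq 0$ with $\sum_i r_i=1$ and
\[\tau_i=\int r_i(\omega)\,\omega\,d\mu(\omega).\]
We call $\rho$ \df{POVM-unsteerable} if a single ensemble explains $(\Phi(E_i))_i$ for every POVM. We call it \df{projectively unsteerable} if a single ensemble does so for every projective measurement.

A \df{filter} is an invertible $2\times2$ matrix. Filters $A$ and $B$ turn $\rho$ into
\[\rho^{A,B}=(A\otimes B)\rho(A\otimes B)^{\dagger}.\]
Bob's filter has no effect on steerability, but Alice's filter may.

A \df{menu} is a nonempty finite set $\cala$ of Hermitian $2\times 2$ matrices, thought of as actions. Its value function is
\[v_\cala(X)=\max_{H\in\cala}\tr(HX).\]
As in \cite{blackwell}, an ensemble explains a list exactly when it is at least as valuable as the list for every menu (Lemma~\ref{lem:blackwell}).

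\subsection{Motivation and an example}
Menus with two actions are not enough in general, even when all hidden states are pure. Let $n_1,n_2,n_3$ be coplanar unit vectors with sum zero, and let $e$ be a unit normal to their plane. The table gives an ensemble $\mu$ on five pure states, three operators $\tau_i$ formed from these states, and the value function of $\cala=\{n_1\cdot\sigma,\,n_2\cdot\sigma,\,n_3\cdot\sigma\}$.
\[\begin{array}{c|ccccc}
\text{Bloch vector} & -n_1 & -n_2 & -n_3 & e & -e\\ \hline
\mu    & 1/6 & 1/6 & 1/6 & 1/4 & 1/4\\
\tau_1 & 0   & 1/6 & 1/6 & 0 & 0\\
\tau_2 & 1/6 & 0   & 1/6 & 0 & 0\\
\tau_3 & 1/6 & 1/6 & 0   & 0 & 0\\
v_\cala & 1/2 & 1/2 & 1/2 & 0 & 0
\end{array}\]
The $\tau_i$ sum to $I/2$, which is the mean of $\mu$, and each $\tau_i$ is a part of $\mu$. So $\mu$ explains every two-outcome coarse-graining of the list. It does not explain the list itself. Indeed, $\tau_i$ has trace $1/3$ and Bloch vector $n_i/2$, so
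\[\sum_i v_\cala(\tau_i)=1/2>1/4=\int v_\cala\,d\mu.\]

The example needs hidden states off the equator. We shall see that nothing of the kind happens on a single great circle, and that this is enough to construct a model on the whole sphere. Define
\[\lambda(\rho)=\sup_B\frac{2\int\|B\Lambda(x)B^{\dagger}\|_1\,dx}{\tr(B\rho_BB^{\dagger})},\]
where $B$ ranges over filters.

\begin{proposition}\label{prop:model}
Every two-qubit state with $\lambda(\rho)\leq 1$ is POVM-unsteerable.
\end{proposition}

When $\rho_B=I/2$, the sufficient condition of \cite{zhang26} is $N(T)+|a|\leq 1$. It implies $\lambda(\rho)\leq1$, because $\pm2\Lambda(x)\leq(|T^{\top}x|+|a\cdot x|)I$. The advantage of Proposition~\ref{prop:model} is that it remains exact for a large class of states with $a\neq 0$.

\subsection{When generalized measurements do not help}
We say that $\rho$ is \df{balanced} if $\det\Lambda(x)\leq0$ for all $x$. This is the same as $TT^{\top}\geq aa^{\top}$, and hence the same as $a+Tz=0$ for some $|z|\leq1$. The last condition says that Bob's outcome $(I+z\cdot\sigma)/2$ leaves Alice with a multiple of the identity. All states with $a=0$ are balanced, as are all pure states. The property is preserved by Bob's filters and by white noise.

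The \df{score} of $\rho$ is $\kappa(\rho)=N(T)/\tr\rho$. We also put
\[M(z)=(a+Tz)(a+Tz)^{\top}+(1-|z|^2)(TT^{\top}-aa^{\top}).\]

\begin{theorem}\label{thm:balanced}
Let $\rho$ be balanced, with $\tr\rho=1$. The following are equivalent.
\begin{enumerate}
\item $\rho$ is POVM-unsteerable.
\item $\rho$ is projectively unsteerable.
\item $\kappa(\rho^{I,B})\leq1$ for every filter $B$.
\item $\lambda(\rho)\leq1$.
\item $N(M(z)^{1/2})\leq 1+b\cdot z$ whenever $|z|\leq1$.
\end{enumerate}
\end{theorem}

The equivalence of statements 2 to 5 is a form of the projective criterion of \cite{zc26}. The new content is that they imply statement 1. We give two applications.

\begin{corollary}\label{cor:pure}
Let $\psi=\cos\theta\,|00\rangle+\sin\theta\,|11\rangle$ with $0<\theta\leq\pi/4$, and let $r=\cos2\theta$. For $p\in[0,1]$, the state $p|\psi\rangle\langle\psi|+(1-p)I\otimes I/4$ is POVM-unsteerable if and only if $p\leq1/(1+m)$, where
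\[m=\sup_{0<s<1}\frac{(1-r^2)(1-s^2)\artanh s}{s\,(1-rs)}.\]
The threshold for projective measurements is the same.
\end{corollary}

At $r=0$ we get $m=1$, which is Werner's threshold $p=1/2$.

A qubit channel $\cale$ \df{breaks the incompatibility} of a class of measurements if the POVMs $(\cale^*(E_i))_i$, for $(E_i)_i$ in the class, are all post-processings of one parent measurement. The parent may have a continuum of outcomes.

\begin{corollary}\label{cor:channel}
Let $\cale$ act on Bloch vectors by $z\mapsto a+Tz$, and suppose that it maps some state to $I/2$. Then $\cale$ breaks the incompatibility of all POVMs if and only if it breaks that of all projective measurements. This happens if and only if $N(M(z)^{1/2})\leq1$ whenever $|z|\leq1$.
\end{corollary}

\subsection{Connection to hidden steering}
We now drop the assumption of balance, and allow both parties to filter before the test begins. If some $\rho^{A,B}$ has $a=b=0$, we call it a \df{normal form} of $\rho$. It is Bell-diagonal in suitable local bases. Every state of full rank has a normal form \citep{vdd}.

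\begin{theorem}\label{thm:hidden}
Let $\rho$ be any two-qubit state. The following are equivalent.
\begin{enumerate}
\item Every $\rho^{A,B}$ is POVM-unsteerable.
\item Every $\rho^{A,B}$ is projectively unsteerable.
\item Every $\rho^{A,B}$ has score at most one.
\item Every $\rho^{A,B}$ is POVM-unsteerable from Bob to Alice.
\end{enumerate}
If $\rho$ has a normal form $\chi$, they are also equivalent to:
\begin{enumerate}
\item[(5)] $\kappa(\chi)\leq1$.
\end{enumerate}
\end{theorem}

A POVM-unsteerable state satisfies every Bell inequality. So the states in Theorem~\ref{thm:hidden} remain Bell local, for all POVMs, after any local filtering. The first entangled states with this property were found by \cite{hirsch}. According to a numerical estimate of \cite{sb}, statement 5 holds for about $57\%$ of entangled two-qubit states, in Hilbert--Schmidt measure.

\section{Conclusion}

Generalized measurements give Alice no advantage with a balanced two-qubit state. They give her no advantage with any two-qubit state once she may choose a filter. In both cases the boundary is given by an explicit spherical integral.

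The conjecture of \cite{nng} remains open for individual states that are not balanced and that fail the conditions of Theorem~\ref{thm:hidden}. For these, Proposition~\ref{prop:model} gives only a sufficient condition. Our argument starts from an explicit ensemble that is optimal for projective measurements, and we do not know such an ensemble in the remaining case.

\section{Proofs}

Each $v_\cala$ is continuous, subadditive and positively homogeneous. We begin with Blackwell's criterion, which was applied to POVM steering by \cite{nmvj}.

\begin{lemma}\label{lem:blackwell}
An ensemble $\mu$ explains $(\tau_1,\ldots,\tau_n)$ if and only if
\[\sum_i v_\cala(\tau_i)\leq\int v_\cala\,d\mu\quad\text{for every menu }\cala.\]
\end{lemma}

\begin{proof}
If $\mu$ explains the list, then $v_\cala(\tau_i)\leq\int r_iv_\cala\,d\mu$, and we sum over $i$.

Conversely, the lists of length $n$ that $\mu$ explains form a compact convex set, because the admissible $(r_i)$ form a weak$^*$ compact convex subset of $L^\infty(\mu)^n$. A list outside this set is separated from it by Hermitian $H_1,\ldots,H_n$, so that
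\[\sum_i\tr(H_i\tau_i)>\int\max_i\tr(H_i\omega)\,d\mu(\omega).\]
The inequality in the lemma then fails for $\cala=\{H_1,\ldots,H_n\}$.
\end{proof}

We use three consequences. First, any integrable family of operators $Y\geq0$ on a measure space with measure $\nu$ can serve as an ensemble. Push $(\tr Y)\,d\nu$ forward by $Y/\tr Y$; the resulting $\mu$ has $\int v_\cala\,d\mu=\int v_\cala(Y)\,d\nu$. Second, Bob's filters preserve both kinds of unsteerability, since we may replace each hidden state $\omega$ by $B\omega B^{\dagger}$. Third, a state that is a limit of POVM-unsteerable states is POVM-unsteerable. Their ensembles have bounded mass on the compact set $\cald$, so a subsequence converges weakly, and the inequalities of Lemma~\ref{lem:blackwell} pass to the limit.

The next lemma says that two actions suffice on a circle.

\begin{lemma}\label{lem:circle}
Let $\nu$ be a finite measure on the closed unit disc, and $\mu$ a finite measure on its boundary $C$. Suppose that, for every affine function $\phi$,
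\[\int\phi\,d\nu=\int\phi\,d\mu\quad\text{and}\quad\int\phi_+\,d\nu\leq\int\phi_+\,d\mu.\]
Then $\int u\,d\nu\leq\int u\,d\mu$ whenever $u$ is the maximum of finitely many affine functions.
\end{lemma}

\begin{proof}
Call a finite sum of positive parts of affine functions a \df{hinge sum}. We construct $\tilde u$, an affine function plus a hinge sum, with $\tilde u=u$ on $C$ and $\tilde u\geq u$ on the disc. This suffices, since then
\[\int u\,d\nu\leq\int\tilde u\,d\nu\leq\int\tilde u\,d\mu=\int u\,d\mu.\]

Mark finitely many points of $C$, at least three, so that $u$ agrees with one of its affine pieces on each closed arc between consecutive marks. Call these arcs elementary. Each affine piece is at most $u$ everywhere. Also, by convexity, an affine function that equals $u$ on a set is at least $u$ on the convex hull of that set.

\emph{Claim.} Let $\gamma$ be a closed arc whose ends are marks $p\neq q$, and let $\gamma'$ be the complementary closed arc. Let $\ell$ be affine, with $\ell\leq u$ on $C$ and equality at $p$ and $q$. Then there is a hinge sum $h$ such that $h=0$ on $\conv\gamma'$, $\ell+h=u$ on $\gamma$, and $\ell+h\geq u$ on $\conv\gamma$.

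We use induction on the number of marks interior to $\gamma$. Let $\phi$ be affine, zero at $p$ and $q$, and positive on the interior of $\gamma$. If there is no interior mark, then $u$ equals an affine $\ell'$ on $\gamma$. We have $\ell'-\ell=t\phi$ with $t\geq0$, and $h=t\phi_+$ works.

Otherwise, let $t\geq0$ be the minimum of $(u-\ell)/\phi$ over the interior marks, attained at $r$. Put $\ell'=\ell+t\phi$. Then $\ell'\leq u$ at every mark, with equality at $p$, $q$ and $r$.

We check that $\ell'\leq u$ on all of $C$. Suppose that $\ell'(y)>u(y)$. Then $y$ is interior to an elementary arc, with ends $z,z'$ and affine piece $\ell''$. The function $\ell''-\ell'$ is negative at $y$, nonnegative at $z$ and $z'$, and nonpositive at $p$, $q$ and $r$. One of these last three points, say $s$, differs from $z$ and $z'$. The chords $[y,s]$ and $[z,z']$ cross at a point interior to both. At that point $\ell''-\ell'$ is both negative and nonnegative, a contradiction.

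The point $r$ splits $\gamma$ into arcs $\gamma_1$ and $\gamma_2$. The induction hypothesis, applied with $\ell'$, gives hinge sums $h_1$ and $h_2$. Let $h=t\phi_++h_1+h_2$. All three terms vanish on $\conv\gamma'$. The set $\conv\gamma$ is the union of $\conv\gamma_1$, $\conv\gamma_2$ and the triangle $pqr$. On $\conv\gamma_j$ we have $\ell+h=\ell'+h_j$, and on the triangle we have $\ell+h=\ell'\geq u$. The claim follows.

Finally, apply the claim with $\gamma'$ an elementary arc and $\ell$ its affine piece, and set $\tilde u=\ell+h$.
\end{proof}

The last preliminary is a known steering inequality; see \cite{jevtic} and \cite{nv}.

\begin{lemma}\label{lem:score}
If $\rho$ is projectively unsteerable, then $\kappa(\rho)\leq1$.
\end{lemma}

\begin{proof}
Let $\mu$ be the ensemble, which has mass $\tr\rho$. For each unit vector $x$, the measurement $(I\pm x\cdot\sigma)/2$ gives $\Lambda(x)=\int s_x(\omega)\,\omega\,d\mu$ with $|s_x|\leq1$. Writing $n_\omega$ for the Bloch vector of $\omega$, we get
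\[x\cdot T\xi=\tr[\Lambda(x)\,\xi\cdot\sigma]\leq\int|n_\omega\cdot\xi|\,d\mu.\]
Maximize over $x$, integrate over $\xi$, and use \eqref{eq:sphere}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}
The main work is in the following special case.

\begin{lemma}\label{lem:main}
If $2\int|\Lambda(x)|\,dx\leq\rho_B$, then $\rho$ is POVM-unsteerable.
\end{lemma}

\begin{proof}
\emph{Step 1: the ensemble.} Let $Y(x)=4\Lambda(x)_+$ and $\beta=\int Y(x)\,dx$. Then
\begin{equation}\label{eq:odd}
Y(x)-Y(-x)=4\Lambda(x),\qquad \beta=2\int|\Lambda(x)|\,dx\leq\rho_B.
\end{equation}
Let $y(x)=T^{\top}x/|T^{\top}x|$, with $y(x)$ a fixed unit vector where $T^{\top}x=0$. The spectral decomposition gives $Y(x)=Y_1(x)+Y_2(x)$, where $Y_1(x)$ and $Y_2(x)$ are nonnegative multiples of the pure states with Bloch vectors $y(x)$ and $-y(x)$. Our ensemble consists of the families $Y_1(x)\,dx$ and $Y_2(x)\,dx$, and one atom $\rho_B-\beta$.

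Every POVM is a coarse-graining of one with operators of rank one. So it suffices to consider
\[E_i=|f_i|I+f_i\cdot\sigma,\qquad\sum_i|f_i|=1,\qquad\sum_if_i=0.\]
For $f\in\Re^3$, let
\[\tau(f)=|f|\int(1+\sgn(f\cdot x))\,Y(x)\,dx.\]
By \eqref{eq:sphere} and \eqref{eq:odd}, $\tau(f)=|f|\beta+\Lambda(f)$. Hence $\Phi(E_i)=\tau(f_i)+|f_i|(\rho_B-\beta)$. By Lemma~\ref{lem:blackwell} and subadditivity, it is enough to prove that every value function $v$ satisfies
\begin{equation}\label{eq:goal}
\sum_iv(\tau(f_i))\leq\int\big[v(Y_1(x))+v(Y_2(x))\big]\,dx.
\end{equation}

\emph{Step 2: decomposition into circles.} Let $x$ and $\xi$ be linearly independent unit vectors, spanning a plane $P$. Let $R_\theta$ be the rotation through $\theta$ about $x\times\xi$, and put $x_\theta=R_\theta x$ and $\xi_\theta=R_\theta\xi$. Write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi)$.

For each $\theta$, the map $(x,\xi)\mapsto(x_\theta,\xi_\theta)$ preserves $dx\,d\xi$. Indeed, it commutes with simultaneous rotations and preserves $x\cdot\xi$, and a probability on $S^2\times S^2$ that is invariant under simultaneous rotations is determined by the law of $x\cdot\xi$.

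Define
\[w_f(\theta)=2|f\cdot\xi_\theta|,\qquad
\tau^{x,\xi}(f)=\big\langle w_f(\theta)\,(1+\sgn(f\cdot x_\theta))\,Y(x_\theta)\big\rangle.\]
The invariance just shown and \eqref{eq:sphere} give
\begin{equation}\label{eq:average}
\iint\tau^{x,\xi}(f)\,dx\,d\xi=\tau(f).
\end{equation}

Now fix $x$ and $\xi$, and consider
\[J(f)=\big\langle w_f(\theta)\sgn(f\cdot x_\theta)\,x_\theta\big\rangle\in P.\]
This vector depends only on the orthogonal projection of $f$ onto $P$. It is positively homogeneous in $f$, and shifting $\theta$ shows that $J(R_\varphi f)=R_\varphi J(f)$. If we identify $P$ with the complex plane, then $J(se^{\mathrm{i}\varphi})=se^{\mathrm{i}\varphi}J(1)$ for $s\geq0$. So $J$ is linear.

The shift $\theta\mapsto\theta+\pi$ fixes $w_f$ and reverses $x_\theta$. Therefore \eqref{eq:odd} gives
\begin{equation}\label{eq:linear}
\big\langle w_f(\theta)\sgn(f\cdot x_\theta)\,Y(x_\theta)\big\rangle=2\Lambda(J(f)),
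\end{equation}
which is linear in $f$.

\emph{Step 3: two actions.} Write $\tau_i=\tau^{x,\xi}(f_i)$ and $W=\sum_iw_{f_i}$. For a set $S$ of outcomes, let $f_S=\sum_{i\in S}f_i$. The linearity in \eqref{eq:linear} yields
\[\sum_{i\in S}\tau_i=\big\langle c_S(\theta)\,Y(x_\theta)\big\rangle,\qquad
c_S=\sum_{i\in S}w_{f_i}+w_{f_S}\sgn(f_S\cdot x_\theta).\]
Since $f_S=-\sum_{i\notin S}f_i$, the triangle inequality gives both
\[w_{f_S}\leq\sum_{i\in S}w_{f_i}\quad\text{and}\quad w_{f_S}\leq\sum_{i\notin S}w_{f_i}.\]
Hence $0\leq c_S\leq W$. When $S$ contains all outcomes we have $c_S=W$, so
\begin{equation}\label{eq:total}
\sum_i\tau_i=\sum_{j=1}^2\big\langle W(\theta)\,Y_j(x_\theta)\big\rangle.
\end{equation}
Given a Hermitian $H$, take $S=\{i:\tr(H\tau_i)>0\}$. Then
\begin{equation}\label{eq:binary}
\sum_i(\tr H\tau_i)_+=\big\langle c_S(\theta)\tr HY(x_\theta)\big\rangle
\leq\sum_{j=1}^2\big\langle W(\theta)\,(\tr HY_j(x_\theta))_+\big\rangle.
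\end{equation}

\emph{Step 4: all menus.} There is a plane $Q$ through the origin that contains $y(x_\theta)$ for almost every $\theta$. If $T^{\top}$ vanishes on $P$, this holds because $y(x_\theta)$ is constant. Otherwise, any plane containing $T^{\top}P$ will do.

The density matrices with Bloch vector in $Q$ form a disc, and the affine functions on this disc are the maps $\omega\mapsto\tr H\omega$. The two families $W(\theta)Y_j(x_\theta)\,d\theta/2\pi$ define an ensemble $\mu$ on the boundary of the disc. The positive operators $\tau_i$ define an ensemble $\nu$ on the disc. Equations \eqref{eq:total} and \eqref{eq:binary} are the hypotheses of Lemma~\ref{lem:circle}. Therefore
\[\sum_iv(\tau^{x,\xi}(f_i))\leq\sum_{j=1}^2\big\langle W(\theta)\,v(Y_j(x_\theta))\big\rangle.\]

Integrate this over $x$ and $\xi$. By \eqref{eq:average} and Jensen's inequality, the integral of the left side is at least $\sum_iv(\tau(f_i))$. By the invariance in Step 2, the integral of the right side is
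\[\iint\Big(\sum_i2|f_i\cdot\xi|\Big)\big[v(Y_1(x))+v(Y_2(x))\big]\,dx\,d\xi.\]
The first factor integrates to $\sum_i|f_i|=1$. This proves \eqref{eq:goal}.
\end{proof}

It remains to choose Bob's filter. \cite{mcs} make a similar choice, for an integral of operator absolute values along a circle of projective measurements. For $L>0$ and Hermitian $X$, let
\[D_L(X)=L^{-1/2}\,|L^{1/2}XL^{1/2}|\,L^{-1/2},\qquad K(L)=2\int D_L(\Lambda(x))\,dx,\]
and let
\[g(L)=\tr LK(L)=2\int\|L^{1/2}\Lambda(x)L^{1/2}\|_1\,dx.\]
For any $L'>0$ we have $D_{L'}(X)\geq\pm X$, and hence $\|L^{1/2}XL^{1/2}\|_1\leq\tr LD_{L'}(X)$. So $g(L)\leq\tr LK(L')$ for all $L,L'>0$, which gives
\[\tr(L'-L)K(L')\leq g(L')-g(L)\leq\tr(L'-L)K(L).\]
As $K$ is continuous, $g$ is differentiable with gradient $K$.

Suppose that $\lambda(\rho)\leq1$, so that $g(L)\leq\tr L\rho_B$. Fix $\varepsilon>0$. The function
\[L\longmapsto\tr L(\rho_B+\varepsilon I)-g(L)-\log\det L\]
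is at least $\varepsilon\tr L-\log\det L$, so it attains its minimum at some $L>0$. There,
\[\rho_B+\varepsilon I=K(L)+L^{-1}\geq K(L).\]
The state $\rho_\varepsilon=\rho+(\varepsilon/2)I\otimes I$ has the same $\Lambda$ as $\rho$, and Bob's marginal is $\rho_B+\varepsilon I$. By the last display, $\rho_\varepsilon$ satisfies the hypothesis of Lemma~\ref{lem:main} after Bob applies the filter $L^{1/2}$. Thus $\rho_\varepsilon$ is POVM-unsteerable. Letting $\varepsilon\to0$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:balanced}}
The implication $1\then2$ is immediate. Lemma~\ref{lem:score}, applied after Bob's filter, gives $2\then3$. Proposition~\ref{prop:model} gives $4\then1$.

Let $B$ be a filter, and let $a',T'$ be the data of $\rho^{I,B}$. The operator $B\Lambda(x)B^{\dagger}$ has eigenvalues $(a'\cdot x\pm|T'^{\top}x|)/2$. Their product is nonpositive, because $\rho$ is balanced. So its trace norm is $|T'^{\top}x|$, and the ratio in the definition of $\lambda$ equals $\kappa(\rho^{I,B})$. Hence 3 and 4 are equivalent.

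Finally, rescale $B$ so that $B^{\dagger}B=I+z\cdot\sigma$. Every $z$ with $|z|<1$ arises in this way, and $\tr B\rho_BB^{\dagger}=1+b\cdot z$. A Hermitian $2\times2$ matrix with $\det X\leq0$ has $\|X\|_1^2=(\tr X)^2-4\det X$. Thus
\begin{align*}
\|B\Lambda(x)B^{\dagger}\|_1^2&=(x\cdot(a+Tz))^2+(1-|z|^2)\big(|T^{\top}x|^2-(a\cdot x)^2\big)\\
&=x^{\top}M(z)x.
\end{align*}
By continuity at $|z|=1$, statements 4 and 5 are equivalent.

\subsection{Proof of Theorem~\ref{thm:hidden}}
Clearly $1\then2$, and $2\then3$ by Lemma~\ref{lem:score}. Statement 3 is symmetric in the two parties, so the equivalence with 4 will follow from $3\then1$.

We need the following lemma of \cite{sb}, who introduced it to study the same question. We include a proof.

\begin{lemma}\label{lem:sb}
Let $G>0$ satisfy $\det G=1$ and $\Phi(G)\leq\Phi(I)$. If $\rho^{G^{1/2},I}$ is POVM-unsteerable, then so is $\rho$.
\end{lemma}

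\begin{proof}
The hypothesis says that one ensemble explains $(\Phi(E_i'))_i$ whenever $E_i'\geq0$ and $\sum_iE_i'=G$. We may assume that $\Delta=I-G$ is nonzero.

Let $[X,X']=(\tr X\tr X'-\tr XX')/2$, the symmetric bilinear form with $[X,X]=\det X$. Then $[\Delta,\Delta]=2[I,\Delta]=2-\tr G<0$. Put $c(E)=2[E,\Delta]/[\Delta,\Delta]$, so that $c(I)=1$. The reflection $E\mapsto E-c(E)\Delta$ preserves determinants and maps $I$ to $G$. The positive definite matrices are a connected component of $\{\det>0\}$, so the reflection preserves them and their closure.

Given a POVM $(E_i)$, we have $\sum_ic(E_i)_+\geq1$. Let
\[q_i=\frac{c(E_i)_+}{\sum_kc(E_k)_+},\qquad E_i'=E_i-q_i\Delta.\]
Each $E_i'$ lies on the segment from $E_i$ to its reflection, so $E_i'\geq0$. Also $\sum_iE_i'=G$ and $\Phi(E_i)=\Phi(E_i')+q_i\Phi(\Delta)$. Adding the atom $\Phi(\Delta)\geq0$ to the ensemble therefore explains $(\Phi(E_i))_i$.
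\end{proof}

We prove $3\then1$. Statement 3 is unchanged by filtering, so it suffices to show that $\rho$ itself is POVM-unsteerable. If $\rho_A$ is singular, then $\rho$ is a product, and one hidden state suffices. Otherwise the set
\[\{G\geq0:\det G=1,\ \Phi(G)\leq\Phi(I)\}\]
is compact, because $\tr\Phi(G)=\tr G\rho_A$. It contains $I$. Let $G$ minimize $\tr\Phi(G)$ on this set.

We claim that $\rho^{G^{1/2},I}$ is balanced. If not, then $\Phi(G^{1/2}(x\cdot\sigma)G^{1/2})$ has positive determinant for some $x$. Changing the sign of $x$ if necessary, we may assume that it is negative definite. Then $G_t=G^{1/2}e^{t\,x\cdot\sigma}G^{1/2}$ has determinant one, and $\Phi(G_t)<\Phi(G)$ for small $t>0$. This contradicts the choice of $G$.

So $\rho^{G^{1/2},I}$ is balanced and satisfies statement 3 of Theorem~\ref{thm:balanced}. It is therefore POVM-unsteerable, and by Lemma~\ref{lem:sb} so is $\rho$.

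Now suppose that $\rho$ has a normal form $\chi$, normalized to trace one. Clearly $3\then5$. For $5\then3$, which also follows from \cite{sb}, we adapt the argument that \cite{vw} gave for the CHSH inequality. Mixing $\chi$ with white noise preserves $a=b=0$ and $\kappa\leq1$. By continuity we may thus assume that $\chi>0$.

The function $\kappa(\chi^{A,B})$ is then continuous on all pairs of nonzero matrices, singular or not, and is unchanged by rescaling either matrix. So it attains a maximum $k$. Suppose that $k>1$. If $A$ or $B$ is singular, then $\chi^{A,B}$ is a product and has score at most one. The maximum is therefore attained at filters. Let $\zeta$ be the maximizing state, normalized, with data $a,b,T$.

Choose a matrix $Z$ with $\tr Z^{\top}T=N(T)=k$ and $\tr Z^{\top}T'\leq N(T')$ for all $T'$. Taking $T'$ of rank one shows that $Z$ has operator norm at most one. For a filtered version $\zeta'$ of $\zeta$, with correlation matrix $T'$, we have
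\[\tr Z^{\top}T'-k\tr\zeta'\leq0,\]
with equality at $\zeta'=\zeta$. Under Alice's filter $I+t\,u\cdot\sigma/2$, the derivatives of $T'$ and $\tr\zeta'$ at $t=0$ are $ub^{\top}$ and $u\cdot a$. As $u$ is arbitrary, $Zb=ka$. In the same way $Z^{\top}a=kb$. So $k|a|\leq|b|$ and $k|b|\leq|a|$, which forces $a=b=0$.

For any state, let $\Theta$ be the $4\times4$ matrix of expectations of $\sigma_j\otimes\sigma_l$, $0\leq j,l\leq3$, where $\sigma_0=I$. Let $\eta=\mathrm{diag}(1,-1,-1,-1)$. Filters multiply $\Theta$ on the two sides by positive multiples of Lorentz matrices, because $X\mapsto A^{\dagger}XA$ multiplies $\det X$ by a constant. Hence they preserve the spectrum of $\Theta\eta\Theta^{\top}\eta$ up to a positive factor. For a normalized state with $a=b=0$, this matrix is $1\oplus TT^{\top}$. Its largest eigenvalue is one, since the singular values of $T$ are at most one. So the correlation matrices of $\zeta$ and $\chi$ have the same singular values. Then $k=\kappa(\chi)\leq1$, a contradiction.

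\subsection{Proof of Corollary~\ref{cor:pure}}
Let $F=\mathrm{diag}(\cos\theta,\sin\theta)$. Then
\[\Lambda(x)=pF(x\cdot\sigma)^{\top}F,\qquad\rho_B=pF^2+(1-p)I/2,\]
so the state is balanced. Write Bob's filter as $B'F^{-1}$, scaled so that $B'^{\dagger}B'=(I+z\cdot\sigma)/2$, and let $s=|z|<1$. Transposition only reflects $x$. So the numerator in the definition of $\lambda$ is
\[2p\int\sqrt{(z\cdot x)^2+1-s^2}\,dx=p+p\,\frac{(1-s^2)\artanh s}{s},\]
interpreted by continuity at $s=0$. Since $F^{-2}/2=(I-r\sigma_3)/(1-r^2)$, the denominator is
\[p+(1-p)\frac{1-rz_3}{1-r^2}.\]
For given $s$ this is smallest at $z_3=s$. Thus $\lambda\leq1$ if and only if $pm\leq1-p$, and Theorem~\ref{thm:balanced} applies.

\subsection{Proof of Corollary~\ref{cor:channel}}
Apply $\cale$ to Alice's half of $(|00\rangle+|11\rangle)/\sqrt2$. The resulting state has $\Phi(E)=\cale^*(E)^{\top}/2$. A family of hidden states $Y\,d\nu$ corresponds to the parent measurement $2Y^{\top}d\nu$, and every parent has this form with $\nu$ its trace measure. So $\cale$ breaks the incompatibility of a class of measurements exactly when this state is unsteerable for that class.

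The state has Bloch vectors $a$ and $b=0$, and correlation matrix $T\,\mathrm{diag}(1,-1,1)$. It is balanced because $a+Tz=0$ for some $|z|\leq1$. The diagonal factor only reflects $z$ in $M(z)$, so the result follows from Theorem~\ref{thm:balanced}.

\end{document}
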